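\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ml}{ml}

\title[Differential extensions for $\SL_2$]{Differential extensions of irreducible representations of $\SL_2$: a short proof}
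\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Representations of linear differential algebraic groups enter the computation of Galois groups of linear differential equations with parameters. They need not be completely reducible, even for $\SL_2$. Minchenko and Ovchinnikov found all non-split extensions of two irreducible differential representations of this group. We give a short, elementary proof of their theorem. Comparing coefficients in one identity reduces it to the Clebsch--Gordan rule. The proof works over every ordinary differential field of characteristic zero, including those without non-constant elements.
\end{abstract}

\maketitle

\section{Introduction}

A linear differential algebraic group is a matrix group defined by polynomial differential equations \cite{Cassidy}. Such groups arise as Galois groups of linear differential equations with parameters \cite{CassidySinger}, and algorithms that compute them rely on their representation theory \cite{MOS}. For $\SL_2$, the irreducible differential representations are the usual spaces of binary forms \cite[Theorem~3.3]{MOZariski}, but there are non-split extensions between them. Minchenko and Ovchinnikov \cite[Section~4.3]{MO} proved that these extensions are exactly the members of two explicit families, $U_d$ and $W_d$, and their duals. We give a new proof of this result, stated below as Theorem~\ref{thm:main}.

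The proof in \cite{MO} embeds an extension, or its dual, into the coordinate ring of $\SL_2$, then into that of the singular $2\times2$ matrices, and then into the ring of differential polynomials in two indeterminates. It uses a degree filtration, a Gr\"obner basis argument for the primality of a differential ideal, and the reducedness of certain jet schemes. The image is then located by means of a monomial ordering, at a step that requires a non-constant element in the ground field. Later, Minchenko, Ovchinnikov, and Singer \cite{MOS} bounded the orders of derivatives in representations of all semisimple linear differential algebraic groups by comparing a filtration of the coordinate ring with the socle filtration. A related result of Buium and Dupuy \cite{BuiumDupuy} characterizes the logarithmic derivative among differential cocycles of $\GL_n$.

Our proof uses neither embeddings nor the structure of the coordinate ring. The linear terms of a representation $r$ at the identity give operators $L_i(X)$, $X\in\mathfrak{sl}_2$, one for each order $i$ of derivative. All that we need to know about them is read off from the multilinear terms of the identity
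\[
r\big((1+s_1X_1)\cdots(1+s_kX_k)\big)=r(1+s_1X_1)\cdots r(1+s_kX_k),
\]
where $X_1,\dots,X_k$ are nilpotent. On an extension of two irreducible representations, only $L_0$ and $L_1$ survive, and the Clebsch--Gordan rule determines $L_1$ up to a scalar. The only representation theory that we quote is the classical theory of $\mathfrak{sl}_2$.

Several of the ideas have earlier sources. Differentiating a homomorphism of differential algebraic groups goes back to Cassidy \cite[Chapter~III]{Cassidy}. The $L_i$ define a representation of the current algebra $\mathfrak{sl}_2[t]$, which is the infinitesimal form of the familiar passage to jet groups (see, for instance, \cite{Buium}). Extensions of simple modules over loop and current algebras were studied by Chari and Moura \cite{ChariMoura}, Chari and Greenstein \cite{ChariGreenstein}, and Kodera \cite{Kodera}, and our proof of Proposition~\ref{prop:unique} is a special case of the argument in \cite[Proposition~3.1]{Kodera}. The analogy with Kodera's work is already noted in \cite{MOS}, where weights are also used to show that irreducible representations involve no derivatives. Our contribution is the direct reduction in Section~\ref{sec:prep}. It takes place over the ground field and needs neither jet groups nor the structure theory of algebraic groups.

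Section~\ref{sec:def} fixes the notation and states the classical facts that we use. Section~\ref{sec:prep} introduces the operators $L_i$ and describes the irreducible representations. Section~\ref{sec:main} proves the theorem and closes with an example of what changes for three composition factors.

\section{Basic definitions}\label{sec:def}

Let $\K$ be a field of characteristic zero with a derivation $a\mapsto a'$, possibly zero, and let $\U\supset\K$ be a differentially closed field. We write $\K\{s_1,\dots,s_k\}$ for the ring of differential polynomials, that is, polynomials in the variables $s_j^{(i)}$, $i\Ge0$. A monomial $s_{j_1}^{(i_1)}\cdots s_{j_p}^{(i_p)}$ has \emph{degree} $p$ and \emph{weight} $i_1+\dots+i_p$. Since $\U$ is differentially closed, two differential polynomials that agree on $\U^k$ have the same coefficients.

\begin{definition}
Let $G=\SL_2(\U)$. A \emph{differential representation} of $\SL_2$, or a \emph{$G$-module}, is a finite-dimensional $\K$-vector space $V$ with a homomorphism $r:G\to\GL(V\otimes_\K\U)$ such that, in a basis of $V$, the entries of $r(g)$ are differential polynomials over $\K$ in the entries of $g$. Submodules are $\K$-subspaces that are $G$-stable after extension of scalars to $\U$, and morphisms are $\K$-linear maps that are $G$-equivariant after this extension. The dual module is denoted by $V^\vee$.
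\end{definition}

An element $g=(g_{ij})\in G$ acts on $\U\{x,y\}$ by the automorphism of differential $\U$-algebras
\[
x\mapsto g_{11}x+g_{21}y,\qquad y\mapsto g_{12}x+g_{22}y.
\]
As in \cite{MO}, let $P_d^k\subset\K\{x,y\}$ be the $G$-module spanned by the monomials of degree $d$ and weight at most $k$. Thus, $P_d^0$ consists of the binary forms of degree $d$.

Let $\g=\mathfrak{sl}_2(\K)$. It has a basis $\N$ consisting of the matrices
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&-1\\1&-1\end{pmatrix},
\]
each of which has square zero. The matrices $1+sX$ with $s\in\U$ and $X\in\N$ lie in $G$. They generate $G$, because they include the elementary matrices.

We use the following classical facts, valid over any field of characteristic zero \cite[Chapter~VIII, \S\S1, 9]{Bourbaki}. We have $[\g,\g]=\g$. Every finite-dimensional $\g$-module is a direct sum of simple ones. The simple ones are the $P_d^0$, $d\Ge0$, with the usual action, and their only endomorphisms are scalars. Finally, $\g\cong P_2^0$, and the Clebsch--Gordan rule
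\[
P_2^0\otimes P_n^0\cong\bigoplus_{k=0}^{\min(2,n)}P^0_{n+2-2k}
\]
gives
\begin{equation}\label{eq:CG}
\dim\Hom_\g\big(\g\otimes P_n^0,\,P_m^0\big)=
\begin{cases}
1&\text{if $m=n\Ge1$ or $|m-n|=2$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Preparation}\label{sec:prep}

\subsection{The operators $L_i$}
Let $(V,r)$ be a $G$-module. Choose differential polynomials that represent the entries of $r$, substitute $g=1+Z$ for a $2\times2$ matrix $Z$ of differential indeterminates, and sort the terms by degree:
\begin{equation}\label{eq:taylor}
r(1+Z)=\id+D(Z)+Q(Z)+\dots,\qquad D(Z)=\sum_{i\Ge0}\frac1{i!}\,L_i\big(Z^{(i)}\big).
\end{equation}
Here $Q$ is the part of degree two, and the $L_i$ are $\K$-linear maps from $2\times2$ matrices to $\End V$, almost all zero. If $X$ has rational entries, then
\begin{equation}\label{eq:D}
D(sX)=\sum_{i\Ge0}\frac{s^{(i)}}{i!}\,L_i(X).
\end{equation}
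For $X\in\N$, this is the linear part of $r(1+sX)$. Hence, the restrictions of the $L_i$ to $\g$ depend only on $r$. From now on, $L_i$ denotes this restriction.

\begin{proposition}\label{prop:L}
The operators $L_i$ have the following properties.
\begin{enumerate}
\item\label{it:exp} $r(1+sX)=\sum_{k\Ge0}D(sX)^k/k!$ for all $X\in\N$, and the sum is finite.
\item\label{it:bracket} $[L_i(X),L_j(Y)]=L_{i+j}([X,Y])$ for all $X,Y\in\g$ and $i,j\Ge0$.
\item\label{it:nil} There exists $w$ such that $L_{i_1}(X_1)\cdots L_{i_k}(X_k)=0$ for all $k$ and all $X_1,\dots,X_k\in\g$ whenever $i_1+\dots+i_k>w$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a differential polynomial in $s_1,\dots,s_k$, let $\ml$ denote its multilinear part, that is, the sum of its terms with monomials of the form $s_1^{(i_1)}\cdots s_k^{(i_k)}$. Since $r$ is a homomorphism, for all $X_1,\dots,X_k\in\N$ we have
\begin{equation}\label{eq:key}
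\ml\, r\big((1+s_1X_1)\cdots(1+s_kX_k)\big)=D(s_1X_1)\cdots D(s_kX_k).
\end{equation}
Each statement follows from this identity. In \eqref{it:bracket} and \eqref{it:nil}, linearity allows us to take all the matrices from $\N$.

\eqref{it:exp} Let $u_k(s)$ be the part of $r(1+sX)$ of degree $k$, and take $X_1=\dots=X_k=X$. As $X^2=0$, the left side of \eqref{eq:key} is $\ml u_k(s_1+\dots+s_k)$. Setting $s_1=\dots=s_k=s$, we obtain $k!\,u_k(s)=D(sX)^k$.

\eqref{it:bracket} Take $k=2$, with indeterminates $s$ and $t$. Substituting $Z=sX+tY+stXY$ into \eqref{eq:taylor} turns \eqref{eq:key} into
\[
D(stXY)+\ml Q(sX+tY)=D(sX)D(tY).
\]
Interchange $sX$ and $tY$ and subtract. The term with $Q$ cancels, leaving
\[
D(st[X,Y])=[D(sX),D(tY)].
\]
Now compare the coefficients of $s^{(i)}t^{(j)}/(i!\,j!)$, using \eqref{eq:D} and the Leibniz rule.

\eqref{it:nil} Let $w$ be the largest weight of a monomial in the polynomials representing $r$. The entries of $(1+s_1X_1)\cdots(1+s_kX_k)$ lie in $\Q[s_1,\dots,s_k]$, so their $i$-th derivatives contain only monomials of weight $i$. Therefore, all monomials on the left of \eqref{eq:key} have weight at most $w$, whatever $k$ is. On the right, the coefficient of $s_1^{(i_1)}\cdots s_k^{(i_k)}$ is $L_{i_1}(X_1)\cdots L_{i_k}(X_k)/(i_1!\cdots i_k!)$.
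\end{proof}

In particular, $L_0$ makes $V$ a $\g$-module. On $P_d^0$, this is the usual action, and $L_i=0$ for $i\Ge1$, because the matrix entries contain no derivatives.

\begin{corollary}\label{cor:maps}
A subspace of a $G$-module is a submodule if and only if it is stable under all $L_i(X)$. A $\K$-linear map between $G$-modules is a morphism if and only if it commutes with all $L_i(X)$.
\end{corollary}

\begin{proof}
Let $X\in\N$. Each $L_i(X)/i!$ is a coefficient of $r(1+sX)$. Conversely, each coefficient of $r(1+sX)$ is given by a universal polynomial in the $L_i(X)$, by Proposition~\ref{prop:L}\eqref{it:exp}. It remains to recall that $\N$ spans $\g$ and that the matrices $1+sX$ generate $G$.
\end{proof}

\subsection{Irreducible representations}
The next statement is known \cite[Theorem~3.3]{MOZariski}. We include a proof, since it now takes only a few lines.

\begin{lemma}\label{lem:irr}
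The irreducible $G$-modules are, up to isomorphism, the $P_d^0$, $d\Ge0$. In particular, $L_i$ vanishes on each of them for $i\Ge1$.
\end{lemma}

\begin{proof}
Let $V$ be irreducible. For $p\Ge0$, let $V^p$ be the span of the images of all products $L_{i_1}(X_1)\cdots L_{i_k}(X_k)$ with $k\Ge0$ and $i_1+\dots+i_k\Ge p$. Then $V^0=V$ and $L_i(X)V^p\subset V^{p+i}\subset V^p$, so each $V^p$ is a submodule. By Proposition~\ref{prop:L}\eqref{it:nil}, there is a largest $p$ with $V^p\ne0$. For this $p$, we have $V^p=V$ and $V^{p+1}=0$, so $L_i=0$ for $i\Ge1$.

By Corollary~\ref{cor:maps}, $V$ is therefore a simple $\g$-module, and a $\g$-isomorphism $V\to P_d^0$ is an isomorphism of $G$-modules. The same corollary shows that every $P_d^0$ is irreducible.
\end{proof}

\section{Differential extensions of irreducible representations}\label{sec:main}

\subsection{Main result}
Set $\omega=x'y-xy'$. Following \cite{MO}, consider the subspaces
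\begin{align*}
U_d&=P_d^0+\Span_\K\big\{(x^d)',(x^{d-1}y)',\dots,(y^d)'\big\},&& d\Ge1,\\
W_d&=P_d^0+\omega\cdot P_{d-2}^0,&& d\Ge2,
\end{align*}
of $P_d^1$. We say that a $G$-module $V$ has \emph{type} $(m,n)$ if there is a non-split exact sequence
\[
0\longrightarrow P_m^0\longrightarrow V\longrightarrow P_n^0\longrightarrow0.
\]
In this case, $P_m^0$ is the only proper non-zero submodule of $V$, since any other would be a complement to it. Hence, $V$ has a unique minimal and a unique maximal submodule, and isomorphic modules have the same type. By Lemma~\ref{lem:irr}, every non-split extension of two irreducible $G$-modules has a type, and the dual of a module of type $(m,n)$ has type $(n,m)$.

\begin{theorem}[Minchenko--Ovchinnikov]\label{thm:main}
Let a differential representation $V$ of $\SL_2$ over $\K$ be a non-split extension of two irreducible ones. Then $V$ or $V^\vee$ is isomorphic to one of the following:
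\begin{enumerate}
\item $U_d$ for some $d\Ge1$, and then $\dim V=2d+2$;
\item $W_d$ for some $d\Ge2$, and then $\dim V=2d$.
\end{enumerate}
Furthermore, $U_d^\vee\cong U_d$, and the list
\[
U_d\quad(d\Ge1),\qquad W_d,\ \ W_d^\vee\quad(d\Ge2)
\]
consists of such extensions and contains each of them exactly once up to isomorphism.
\end{theorem}

\begin{proof}
There are two steps, carried out in Proposition~\ref{prop:unique} and Lemma~\ref{lem:exist} below:
\begin{enumerate}
\item the only possible types are $(d,d)$ with $d\Ge1$, and $(d,d-2)$ and $(d-2,d)$ with $d\Ge2$, and two modules of the same type are isomorphic;
\item $U_d$ has type $(d,d)$, and $W_d$ has type $(d,d-2)$.
\end{enumerate}
By the second step, $W_d^\vee$ has type $(d-2,d)$, so the list contains exactly one module of each possible type. By the first step, it is complete. The modules $U_d$ and $U_d^\vee$ have the same type and are therefore isomorphic. Finally, a module of type $(m,n)$ has dimension $m+n+2$.
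\end{proof}

\begin{proposition}\label{prop:unique}
If there is a $G$-module of type $(m,n)$, then $m=n\Ge1$ or $|m-n|=2$, and this module is unique up to isomorphism.
\end{proposition}

\begin{proof}
Let $V$ have type $(m,n)$. By Lemma~\ref{lem:irr}, each $L_i(X)$ with $i\Ge1$ vanishes on $P_m^0$ and on $V/P_m^0$. The product of any two such operators is thus zero, and so
\[
L_i([X,Y])=[L_1(X),L_{i-1}(Y)]=0,\qquad i\Ge2.
\]
Since $[\g,\g]=\g$, we conclude that $L_i=0$ for $i\Ge2$.

By complete reducibility, we may identify $V$ with $P_m^0\oplus P_n^0$ as a $\g$-module. Then
\[
L_0(X)(u,v)=(Xu,Xv),\qquad L_1(X)(u,v)=\big(\varphi(X\otimes v),0\big)
\]
for a linear map $\varphi:\g\otimes P_n^0\to P_m^0$. The relation $[L_0(X),L_1(Y)]=L_1([X,Y])$ reads
\[
X\varphi(Y\otimes v)=\varphi([X,Y]\otimes v)+\varphi(Y\otimes Xv),
\]
so $\varphi$ is a homomorphism of $\g$-modules. It is non-zero, for otherwise the summand $P_n^0$ would be a $G$-submodule by Corollary~\ref{cor:maps}. Now \eqref{eq:CG} gives the condition on $(m,n)$.

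It also shows that the map attached to any other module $\widetilde V$ of type $(m,n)$ is $\lambda\varphi$ for some non-zero $\lambda\in\K$. The bijection $V\to\widetilde V$, $(u,v)\mapsto(\lambda u,v)$, commutes with all $L_i(X)$, and so it is an isomorphism of $G$-modules.
\end{proof}

\begin{lemma}\label{lem:exist}
The spaces $U_d$ and $W_d$ are $G$-modules of types $(d,d)$ and $(d,d-2)$, respectively.
\end{lemma}

\begin{proof}
Consider the maps
\[
P_d^0\to P_d^1/P_d^0,\quad f\mapsto f',\qquad\text{and}\qquad
P_{d-2}^0\to P_d^1/P_d^0,\quad f\mapsto\omega f.
\]
Both are linear and injective. For the first, this follows from $d\Ge1$ and the congruence $f'\equiv f_xx'+f_yy'$ modulo $P_d^0$. The first map is equivariant because $G$ commutes with the derivation. The second is equivariant because $g(\omega)$ differs from $\det(g)\,\omega=\omega$ by a quadratic form in $x$ and $y$. Their images are $U_d/P_d^0$ and $W_d/P_d^0$. Hence, $U_d$ and $W_d$ are $G$-modules containing $P_d^0$, with quotients $P_d^0$ and $P_{d-2}^0$.

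The element $1+sE$ fixes $x$ and sends $y$ to $y+sx$, so it acts by
\[
(x^{d-1}y)'\mapsto(x^{d-1}y)'+s\,(x^d)'+s'x^d,\qquad
\omega x^{d-2}\mapsto\omega x^{d-2}-s'x^d.
\]
The terms with $s'$ show that $L_1(E)\ne0$ on both $U_d$ and $W_d$. By Lemma~\ref{lem:irr}, neither is a direct sum of irreducible modules.
\end{proof}

\begin{remark}
The theorem is proved in \cite{MO} under the assumption that $\K$ has a non-constant element, which we have not used. The index of $W_d$ starts at $1$ there. However, $W_1=P_1^0$ is irreducible, so it has to be left out of the list.
\end{remark}

\subsection{Example}
The vanishing of $L_2$ in the proof of Proposition~\ref{prop:unique} depends on there being only two composition factors.

\begin{example}
By the Leibniz rule,
\[
G\ni g\mapsto\begin{pmatrix}g&g'&g''/2\\0&g&g'\\0&0&g\end{pmatrix}
\]
is a differential representation. It has three composition factors, each isomorphic to $P_1^0$, and its upper left $4\times4$ corner is $U_1$. The operator $L_i(X)$ has the block $X$ along the $i$-th block superdiagonal and zeros elsewhere. In particular, $L_2\ne0$.
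\end{example}

\end{document}
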